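\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{color}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ssim}{sim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hilb}{Hilb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
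\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Symmetry and Schur positivity of $\nu$-Tamari intervals]{Symmetry and Schur positivity of $\nu$-Tamari intervals on triangular partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the intervals of the $\nu$-Tamari lattice of a triangular partition by their longest chain and by the \emph{sim} of their top element. We prove that this polynomial is symmetric and Schur positive in $(q,t)$ whenever the top-down tableau is sim-sym. Le Mogne and Pons obtained this for partitions with two rows. Our result holds for any number of rows and covers all Tamari and $m$-Tamari lattices, where it was predicted by a conjecture of Bergeron and Pr\'eville-Ratelle. We also give a closed formula for the polynomial.
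\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{LMP}, Le Mogne and Pons attach a polynomial
\begin{equation}\label{eq:P}
P_\lambda(q,t)=\sum_{\tau\preceq\mu}q^{\dist(\tau,\mu)}\,t^{\ssim_\theta(\mu)}
\end{equation}
to each triangular partition $\lambda$ in the sense of Bergeron and Mazin~\cite{BM}. The sum is over the intervals of the $\nu$-Tamari lattice~\cite{PRV} of $\lambda$, the distance is the length of a longest chain, and $\ssim_\theta$ is a version of the \emph{dinv} read on the \defn{top-down tableau} $\theta$ of $\lambda$. For the $m$-staircase, a conjecture of Bergeron and Pr\'eville-Ratelle~\cite[Conjecture~1]{BPR} identifies $P_\lambda$ with the Hilbert series at $(q,t,1)$ of the alternating higher trivariate diagonal harmonics. It predicts in particular that $P_\lambda$ is symmetric and Schur positive in $q$ and $t$, although the two statistics look unrelated.

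Conjecture~3 of~\cite{LMP} concerns all triangular partitions whose top-down tableau is \defn{sim-sym}. It asserts that $P_\lambda$ is the value at $(q,t,1)$ of a Schur positive symmetric function. Le Mogne and Pons prove it for partitions with two rows~\cite[Theorem~5.8]{LMP}, and they check symmetry and Schur positivity in $(q,t)$ by computer for $|\lambda|\leq 21$. The distance alone is studied in~\cite{BFP,CP} and, recently, in the stable Tamari lattice~\cite{CDG,Mat}. As far as we know, the symmetry of~\eqref{eq:P} has remained open even for the classical Tamari lattices.

Our main results are Theorems~\ref{thm:formula} and~\ref{thm:main}. The first is a closed formula for $P_\lambda$. The second states that \emph{$P_\lambda$ is symmetric and Schur positive in $(q,t)$ for every triangular partition whose top-down tableau is sim-sym}, whatever its number of rows. The $\nu$-Tamari lattice therefore solves Problem~2 of~\cite{LMP} for all these tableaux. Conjecture~3 of~\cite{LMP} asks for more, namely a Schur positive lift to three variables, and we do not prove that such a lift exists in general.

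Definitions are gathered in Section~\ref{sec:background}. In Section~\ref{sec:stats}, we describe both statistics on area words, and we show in Theorem~\ref{thm:class} that the partitions of the conjecture fall into three families. Section~\ref{sec:enum} proves the closed formula by a computation with $t$-commuting variables. In Section~\ref{sec:schur}, we recognize this formula as the character of a representation of $GL_2$. The only outside result we need is the symmetry theorem of~\cite{BHMPS}, and it is used only in Theorem~\ref{thm:class}. Earlier ideas are credited where they appear.

\section{Background}
\label{sec:background}

We write $x_+=\max(x,0)$ and $(t;t)_n=(1-t)\cdots(1-t^n)$. We set $\chi(C)=1$ if the condition $C$ holds and $\chi(C)=0$ otherwise. For a word $a$, the words $a+1$ and $a-1$ are obtained by shifting all its letters.

\subsection{Triangular partitions and the top-down tableau}

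Let $\lambda$ be a partition with $k\geq1$ nonzero parts. The cell $(i,x)$ lies in row $i$ and column $x$. Both are numbered from $1$, and row $1$ is the bottom row. The partition is \defn{triangular} if there are real numbers $r,p>0$ with $\lambda_i=\lfloor r-ip\rfloor_+$ for all $i\geq 1$. The \defn{area} of a subpartition $\mu\subseteq\lambda$ is $|\lambda|-|\mu|$.

\begin{definition}[From~\cite{LMP}]
Call $\lambda_i-x$ the \defn{depth} of the cell $(i,x)$. The \defn{top-down tableau} $\theta$ is the standard tableau of shape $\lambda$ in which $\theta(c_1)>\theta(c_2)$ when $c_1$ has a smaller depth than $c_2$, or has the same depth and lies in a higher row.

An \defn{inversion} of $\mu$ is a pair of cells $c_1=(i_1,x_1)\in\mu$ and $c_2=(i_2,x_2)\in\lambda\setminus\mu$ with $\theta(c_1)>\theta(c_2)$. The cell $(\min(i_1,i_2),\min(x_1,x_2))$ is then a \defn{deficit cell}. The other cells of $\mu$ are \defn{similar}, and $\ssim_\theta(\mu)$ is their number.
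\end{definition}

The tableau $\theta$ is \defn{sim-sym} if
\[
A_\theta(q,t)=\sum_{\mu\subseteq\lambda}q^{\area(\mu)}t^{\ssim_\theta(\mu)}
\]
equals the triangular $(q,t)$-Catalan polynomial $A_\lambda(q,t)$ of~\cite{BM}. By~\cite{BHMPS}, $A_\lambda(q,t)=A_\lambda(t,q)$ for every triangular $\lambda$. All we use about a sim-sym tableau is that $A_\theta$ is therefore symmetric.

\subsection{Area words and the $\nu$-Tamari lattice}

Read the rows from top to bottom and set
\[
\beta_i=\lambda_{k+1-i}-\lambda_{k+2-i},\qquad a_i=\lambda_{k+1-i}-\mu_{k+1-i}\qquad(1\leq i\leq k),
\]
with $a_0=0$. We identify $\mu$ with its \defn{area word} $a=a_1\cdots a_k$. The area words of $\lambda$ are the words of $\NN^k$ such that $a_i\leq a_{i-1}+\beta_i$ for all $i$.

\begin{definition}
The \defn{rotation} of $a\in\NN^k$ at position $i$ adds $1$ to the letters $a_i,\dots,a_j$, where $j\geq i$ is maximal such that $a_{i+1},\dots,a_j$ are all greater than $a_i$. The \defn{$\nu$-Tamari order} $\preceq$ is generated by the rotations between area words of $\lambda$. The \defn{distance} $\dist(\tau,a)$ is the largest number of rotations leading from $\tau$ to $a$.
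\end{definition}

This is the order used in~\cite{LMP}, written on area words. Allowing all the words of $\NN^k$ gives, up to reversal, the stable Tamari order of~\cite{CDG}. If a rotation of $\tau\in\NN^k$ is an area word of $\lambda$, then so is $\tau$: only the inequality at position $j+1$ needs a check, and $\tau_{j+1}\leq\tau_i\leq\tau_j$. The elements below an area word, and their distances to it, can thus be computed in $\NN^k$ without reference to $\lambda$.

\section{Combinatorial description of the two statistics}
\label{sec:stats}

\subsection{Similar cells and sim-sym top-down tableaux}

\begin{lemma}\label{lem:cell}
Let $(i,x)$ be a cell of $\mu$, let $\alpha=\mu_i-x$ be its arm and let $h$ be the height of column $x$ in $\mu$. The cell is similar if and only if
\begin{equation}\label{eq:cell}
\lambda_i-\lambda_h\leq\alpha\leq\lambda_i-\lambda_{h+1}.
\end{equation}
\end{lemma}

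\begin{proof}
Neither cell of an inversion is weakly north-east of the other. An inversion which makes $(i,x)$ a deficit cell thus has one cell to its right and one above it. As $\theta$ is standard, it is enough to test two pairs. The pair $c_1=(i,\mu_i)$, $c_2=(h+1,x)$ is an inversion if and only if $\lambda_i-\mu_i<\lambda_{h+1}-x$. The pair $c_1=(h,x)$, $c_2=(i,\mu_i+1)$ is one if and only if $\lambda_h-x\leq\lambda_i-\mu_i-1$. In both cases the inequality itself forces $c_2\in\lambda$. These are the two ways in which~\eqref{eq:cell} can fail.
\end{proof}

\begin{definition}\label{def:types}
A partition with $k$ rows is of
\begin{itemize}
\item \defn{type I} if it is $(c+(k-1)m,\dots,c+m,c)$ with $m\geq0$ and $1\leq c\leq m+1$;
\item \defn{type II} if it is $((k-1)m,\dots,2m,m,1)$ with $m\geq1$ and $k\geq2$;
\item \defn{type III} if it is the hook $(2,1^{k-1})$ with $k\geq 2$.
\end{itemize}
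\end{definition}

Type I contains the $m$-staircases ($c=m$) and all triangular partitions with two rows ($k=2$). The examples $(4,2,1)$ and $(8,6,4,2,1)$ of~\cite{LMP} are of type II.

\begin{theorem}\label{thm:class}
A triangular partition whose top-down tableau is sim-sym is of type I, II or III.
\end{theorem}

\begin{proof}
A single row is of type I, so let $k\geq2$. Set $\delta_v=\lambda_v-\lambda_{v+1}$, $c=\delta_k$, $m=\min_{v<k}\delta_v$ and $B=\{v<k:\delta_v=m\}$. As $\lambda$ is triangular, we have $c<p+1$ and
\begin{equation}\label{eq:balanced}
|\lambda_i-\lambda_j-(j-i)p|<1\qquad(i<j\leq k).
\end{equation}
Hence $p<m+1$, and $\delta_v\leq m+1$ for all $v\leq k$.

\case{Case $m\geq1$.} We compare the numbers of subpartitions with area $m+1$ and with sim $m+1$. Let $X$ be the number of $a\in\NN^k$ with sum $m+1$ and $a_1\leq c$. Such a word is an area word unless $a_i=m+1$ and $\beta_i=m$ for some $i\geq2$. So $X-|B|$ subpartitions have area $m+1$.

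By Lemma~\ref{lem:cell}, the top cell of a column of $\mu$ is similar if its arm is at most $m$ or if it lies in row $k$. A cell with arm at most $m$ which is not on top of its column is similar exactly when its arm is $m$ and $i=h-1\in B$. In particular, $\mu_1\leq m$ gives $\ssim_\theta(\mu)=\mu_1\leq m$.

The map $\mu\mapsto(\mu_k,\mu_{k-1}-\mu_k,\dots,\mu_1-\mu_2)$ shows that $X$ subpartitions have $\mu_1=m+1$. They all have sim $m+1$, except for the partitions $((m+1)^v,j)$ with $v\in B$ and $1\leq j\leq n_v$. Here $n_v=m+1$ for $v\leq k-2$, and $n_{k-1}=c$.

Suppose now that $\mu_1\geq m+2$ and $\ssim_\theta(\mu)=m+1$. The similar cells are then exactly the top cells of the last $m+1$ columns. The top cell $(h,x)$ of column $x=\mu_1-m-1$ is not similar, so its arm is $m+1$ and $h\in B$. If $h\geq2$, the cell below it has arm $m+1\in[\delta_{h-1},\delta_{h-1}+\delta_h]$ and is similar. Hence $h=1$. If $\mu$ had a second row, it would have a corner to the left of column $x$, and corners are similar. So $\mu$ is a single row. Conversely, if $1\in B$, every row of length between $m+2$ and $\lambda_1$ has sim $m+1$.

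The symmetry of $A_\theta$ now gives
\[
\sum_{v\in B}(n_v-1)=\chi(1\in B)\,(\lambda_1-m-1).
\]
Besides, $\lambda_1-m-1=\sum_{v<k}(n_v-1)+(k-1-|B|)$. If $1\in B$, we get $|B|=k-1$ and $\lambda$ is of type I. If $1\notin B$, then $n_v=1$ for all $v\in B$. This means that $B=\{k-1\}$ and $c=1$, so $\lambda$ is of type II with parameter $m+1$.

\case{Case $m=0$.} The parts of $\lambda$ take all values from $1$ to $l=\lambda_1$. Removing the corner of column $x$ creates inversions with the last cells of the higher rows, hence $x-1$ deficit cells. The subpartitions of area $1$ thus have sim $|\lambda|-1,\dots,|\lambda|-l$. By symmetry, those of sim $1$ have sizes $1,\dots,l$. By Lemma~\ref{lem:cell}, the column $(1^{v+1})$ has sim $1$ for each of the $l-1$ indices $v<k$ with $\delta_v=1$. These indices must be $1,\dots,l-1$, so $\lambda=(l,l-1,\dots,2,1,\dots,1)$, with at least two parts equal to $1$. For $l=1$ and $l=2$ we get types I and III. For $l\geq3$, inequality~\eqref{eq:balanced} gives $2p>1$ and then $\lambda_{k-2}>\lambda_k$. So $\lambda$ is of type II with parameter $1$.
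\end{proof}

\subsection{The sim of an area word}

For $u,v,r\in\ZZ$ and a word $a$ of integers, we set
\[
d_m(u,v)=\begin{cases}(m-v+u)_+&\text{if }u\leq v,\\ (m+1-u+v)_+&\text{if }u>v,\end{cases}
\qquad
\dinv_r(a)=\sum_{i\geq 1}(r-a_i)_++\sum_{1\leq j<i}d_m(a_j,a_i).
\]
For $r=m$, this is the usual dinv of the $m$-Dyck path with area sequence $0a$. Let $\cD^r$ be the set of words $a$ on $\NN$, of any length, with $a_1\leq r$ and $a_{i+1}\leq a_i+m$ for $i\geq1$. It always contains the empty word, and it contains nothing else if $r<0$. We write $o(a)$ for the number of zeros of $a$.

\begin{lemma}\label{lem:sim}
In type I, the area words are the words $a\in\cD^c$ of length $k$, and $\ssim_\theta(a)=\dinv_c(a)$. In type II, they are the words $0a$ with $a\in\cD^{m-1}$ and $1a$ with $a\in\cD^m$, where $a$ has length $k-1$, and
\[
\ssim_\theta(0a)=1+o(a)+\dinv_{m-1}(a),\qquad\ssim_\theta(1a)=\dinv_m(a).
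\]
\end{lemma}

\begin{proof}
We have $\beta=(c,m,\dots,m)$ in type I and $\beta=(1,m-1,m,\dots,m)$ in type II, which gives the area words. In this proof rows are numbered from the top. The cells of row $j$ which are on top of their column in $\mu$ are those of depth $y\in[a_j,a_{j-1}+\beta_j-1]$. By Lemma~\ref{lem:cell}, the cell of row $i\geq j$ in such a column is similar if and only if $y\in[a_i,a_i+\beta_j]$. The two intervals share
\[
\beta_j+1-\min\bigl(\beta_j+1,(a_i-a_{j-1}+1)_+\bigr)-\min\bigl(\beta_j+1,(a_j-a_i)_+\bigr)
\]
integers. Assign the last term, which vanishes for $j=i$, to the pair $(j,i)$, and assign the rest to the pair $(j-1,i)$. Then $\ssim_\theta$ is a sum over the pairs $0\leq j<i\leq k$. A pair contributes $(\beta_{j+1}-a_i+a_j)_+$ if $a_j\leq a_i$, and $\beta_{j+1}+1-\min(\beta_j+1,a_j-a_i)$ otherwise.

This contribution is $d_{\beta_{j+1}}(a_j,a_i)$ as soon as $j=0$, or $\beta_j=\beta_{j+1}$, or $a_j\leq\min(\beta_j,\beta_{j+1})+1$. One of these always holds, because $a_1\leq c\leq m+1$ in type I, while $a_1\leq 1$ and $a_2\leq m$ in type II. This settles type I. In type II, the pair $(0,1)$ contributes $1-a_1$. For $i\geq2$, the pairs $(0,i)$ and $(1,i)$ together contribute $\chi(a_i=0)+(m-1-a_i)_+$ if $a_1=0$, and $(m-a_i)_+$ if $a_1=1$.
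\end{proof}

\subsection{Distances below an area word}

For $a\in\NN^k$, we set
\[
H_a(y)=\sum_{\tau\preceq a}q^{\dist(\tau,a)}y^{o(\tau)},\qquad\text{so that}\qquad P_\lambda(q,t)=\sum_a t^{\ssim_\theta(a)}H_a(1).
\]
A word with $n$ zeros factors as $a=R_0\,0\,R_1\,0\cdots0\,R_n$. We call the possibly empty positive words $R_i$ its \defn{runs}. Let $\Delta$ be the linear operator given by $\Delta y^j=1+qy+\dots+(qy)^j$. The next lemma is a form of the recursions of~\cite{BFP,CP}; see also the decomposition by levels in~\cite{Mat}. We prove the version we need.

\begin{lemma}\label{lem:H}
We have $H_a=y^n\prod_{i=0}^n\Delta H_{R_i-1}$, and $H_a=1$ for the empty word.
\end{lemma}

\begin{proof}
Every word below $a$ vanishes at the zeros of $a$. Rotations between such words act independently on the positions of each run, and distances add. It remains to prove that $H_{R+1}=\Delta H_R$ for $R\in\NN^k$.

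Write $\tau\in\NN^k$ as $UV$, where $U$ is its longest positive prefix, and set $\pi(\tau)=(U-1)V$. The map $\tau\mapsto(\pi(\tau),o(\tau))$ is a bijection onto the pairs $(\rho,w)$ with $\rho\in\NN^k$ and $0\leq w\leq o(\rho)$. Indeed, $V$ is recovered as the shortest suffix of $\rho$ with $w$ zeros. It is thus enough to show that $\tau\preceq R+1$ if and only if $\pi(\tau)\preceq R$, and that in this case
\begin{equation}\label{eq:dist}
\dist(\tau,R+1)=\dist(\pi(\tau),R)+o(\tau).
\end{equation}

Rotating at the zeros of $\tau$ from left to right leads to $\pi(\tau)+1$ in $o(\tau)$ steps. Rotations commute with adding $1$, so we get the ``if'' part and the inequality $\geq$ in~\eqref{eq:dist}.

Conversely, let $\tau'$ be a rotation of $\tau$. If it takes place at the first letter of $V$, then $\pi(\tau')=\pi(\tau)$ and $o(\tau')=o(\tau)-1$. Otherwise, $\pi(\tau')$ is the rotation of $\pi(\tau)$ at the same position, and $o(\tau')\leq o(\tau)$. So $\pi$ sends a sequence of $L$ rotations from $\tau$ to $R+1$ to a sequence of at least $L-o(\tau)$ rotations from $\pi(\tau)$ to $R$.
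\end{proof}

\section{Explicit interval enumeration}
\label{sec:enum}

\subsection{The formula}

From now on $m\geq0$ is fixed. For a finitely supported sequence $\eta=(\eta_0,\eta_1,\dots)$ of nonnegative integers, we define an element of $\QQ(t)[[q,z]]$ by
\begin{equation}\label{eq:N}
N_\eta=\sum_{\mathbf n}t^{Q(\mathbf n)}\prod_{j\geq0}\frac{(-zq^jt^{\eta_j})^{n_j}}{(t;t)_{n_j}},
\qquad
Q(\mathbf n)=(m+1)\sum_j\binom{n_j}{2}+\sum_{i<j}(m+1-j+i)_+\,n_in_j.
\end{equation}
The sum is over the finitely supported sequences $\mathbf n=(n_0,n_1,\dots)$ in $\NN$. For an integer $c\geq0$, we write $N_c$ for the series with $\eta_j=(c-j)_+$. We write $N_*$ for the series with $\eta_j=(m-j)_++\chi(j=0)$.

\begin{theorem}\label{thm:formula}
With the notation of Definition~\ref{def:types},
\[
P_\lambda(q,t)=\begin{cases}
[z^k]\;N_{c+1}/N_0&\text{in type I},\\[2pt]
[z^{k-1}]\;(N_m+qN_{m+1}+tN_*)/N_0&\text{in type II},\\[2pt]
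s_{k+1}(q,t,1)+s_{k-1,1}(q,t,1)&\text{in type III}.
\end{cases}
\]
\end{theorem}

For example, $[z]\,N_{c+1}/N_0=\sum_{j\leq c}q^j(1-t^{c+1-j})/(1-t)=s_c(q,t,1)$, as expected for a single row. Series like $N_0$ occur in the formula of Carlsson and Mellit for the powers of $\nabla$~\cite{CM}, and quotients like $N_\eta/N_0$ count points of framed quiver moduli~\cite{ER}. Our task is to relate them to intervals.

\subsection{A conjugation identity}

Consider the algebra over $\QQ(t)[q]$ with generators $e_j$, $j\in\ZZ$, and relations
\[
e_je_i=t^{\chi(j-i\leq m)}e_ie_j\qquad(i<j).
\]
We write $e_a=e_{a_1}e_{a_2}\cdots$ for a word $a$. The weakly decreasing words give a basis, and we allow infinite linear combinations of them. The algebra has automorphisms $\sigma(e_j)=e_{j+1}$ and $\varphi_r(e_j)=t^{\chi(j\leq r)}e_j$ for $r\in\ZZ$. We set
\[
E=\sum_{\mathbf n}E_{\mathbf n}\,e^{\mathbf n},\qquad
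e^{\mathbf n}=\cdots e_2^{n_2}e_1^{n_1}e_0^{n_0},\qquad
E_{\mathbf n}=\prod_{j\geq0}\frac{(-1)^{n_j}t^{\binom{n_j}{2}}}{(t;t)_{n_j}}.
\]
This series has constant term $1$ and is invertible. Let also $S=\sum_{j\geq0}e_j$ and $S_r=e_0+\dots+e_r$.

\begin{lemma}\label{lem:E}
We have
\begin{enumerate}
\item[(a)] $\varphi_r(E)-\varphi_{r-1}(E)=e_r\,\varphi_{r+m}(E)$ for $r\geq0$;
\item[(b)] $SE=ES$;
\item[(c)] $\varphi_r(E)\,S_r=\varphi_r(E)-E$ for $0\leq r\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\mathbf n$. Put $v_j=t^{-n_j}$, with $v_j=1$ for $j<0$, and $v_{[i,j]}=v_i\cdots v_j$. Decreasing $n_j$ by one multiplies $E_{\mathbf n}$ by $t(1-v_j)$, and this factor vanishes if $n_j=0$. After division by $E_{\mathbf n}$, the coefficients of $e^{\mathbf n}$ in $\varphi_r(E)$, $e_jE$ and $Ee_j$ are respectively
\begin{equation}\label{eq:coeffs}
1/v_{[0,r]},\qquad t(1-v_j)\,v_{[j+1,j+m]},\qquad t(1-v_j)\,v_{[j-m,j-1]}.
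\end{equation}
For $0\leq j\leq r$, replacing $E$ by $\varphi_r(E)$ divides the last two by $t\,v_{[0,r]}$.

Both sides of (a) give $(1-v_r)/v_{[0,r]}$. The difference $SE-ES$ gives $t$ times
\[
\sum_{j\in\ZZ}\bigl(v_{[j+1,j+m]}-v_{[j-m,j-1]}\bigr)-\sum_{j\in\ZZ}\bigl(v_{[j,j+m]}-v_{[j-m,j]}\bigr).
\]
Both sums telescope to zero because $v_j=1$ for large $|j|$. In (c), the condition $r\leq m$ ensures that $v_{[j-m,j-1]}=v_{[0,j-1]}$ for $0\leq j\leq r$. The left side then gives $\sum_{j=0}^r(1-v_j)v_{[0,j-1]}/v_{[0,r]}=1/v_{[0,r]}-1$.
\end{proof}

Let $D^r_w$ be the sum of the $e_a$ over the words $a\in\cD^r$ of length $w$. We write $D^r_{\geq w}=\sum_{w'\geq w}D^r_{w'}$ and $D^r=D^r_{\geq0}$. The second identity below, which is reminiscent of the five-term relation of~\cite{GM}, will account for the operator $\Delta$.

\begin{proposition}\label{prop:conj}
We have $\varphi_r(E)=D^rE$ for all $r$. If $r\leq m$, then for all $w\geq0$,
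\begin{equation}\label{eq:conj}
\varphi_r(E)\,D^r_w=D^r_{\geq w}\,E.
\end{equation}
\end{proposition}

\begin{proof}
Both claims are clear for $r<0$, so let $r\geq0$. By Lemma~\ref{lem:E}(a), the series $X^r=\varphi_r(E)E^{-1}$ satisfy $X^r=1+\sum_{j=0}^re_jX^{j+m}$. These equations determine them length by length, and the $D^r$ satisfy the same equations. This proves the first claim.

Now let $r\leq m$ and consider the linear maps
\[
\Gamma(X)=\varphi_r(E)\,X\,E^{-1},\qquad\partial X=\frac{\varphi_r(S)X-XS}{t-1}.
\]
They commute, by Lemma~\ref{lem:E}(b) and its image under $\varphi_r$. We have $\Gamma(1)=D^r$ and $\partial1=S_r$, so Lemma~\ref{lem:E}(c) gives $\partial D^r=\Gamma(S_r)=D^r-1$. As $\partial$ increases lengths by one, this means that $\partial D^r_w=D^r_{w+1}$ for all $w$. Hence $\Gamma(D^r_w)=\Gamma(\partial^w1)=\partial^wD^r=D^r_{\geq w}$.
\end{proof}

\subsection{Lowering words}

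For a word $a$ of integers of length $n$, we set
\[
L_r(e_a)=z^nt^{\dinv_r(a)},\qquad\tL_r(e_a)=q^{\sum_i(a_i)_+}L_r(e_a).
\]
These values respect the relations, since $d_m(j,i)-d_m(i,j)=\chi(j-i\leq m)$ for $i<j$. We extend $L_r$ linearly to series with finitely many words of each length, and $\tL_r$ to series whose letters are bounded below. Both take values in $\QQ(t)[[q,z]]$. Comparing with~\eqref{eq:N}, we find $\tL_r(E)=N_0$ for $r\leq0$, and
\begin{equation}\label{eq:LN}
\tL_c(\varphi_c(E))=N_{c+1}\quad(c\geq0),\qquad
\tL_m(\varphi_0(E))=\tL_{m-1}(\varphi_0\varphi_{m-1}(E))=N_*.
\end{equation}
We also have $L_r\circ\sigma=L_{r-1}$. Finally, let $W=e_a$ where $a$ has exactly $p$ nonnegative letters. Then
\begin{equation}\label{eq:cyclic}
\tL_r(\sigma(W)\,E)=q^{p}\,\tL_{r-1}(\varphi_{r-1}(E)\,W).
\end{equation}
This holds for each term of $E$, because $d_m(u+1,v)=d_m(v,u)$ and $(r-v)_+=(r-1-v)_++\chi(v\leq r-1)$. It expresses the cyclic invariance of the dinv, which is familiar from recursions on touch points such as those of~\cite{HMZ}.

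We now bring in the intervals. Let $T^r_w=\sum_{a\in\cD^r}([y^w]H_a)\,e_a$ and $T^r_{\geq w}=\sum_{w'\geq w}T^r_{w'}$. For $u=(u_0,\dots,u_n)\in\NN^{n+1}$ with sum $|u|$, we set
\begin{align*}
D^r[u]&=\sigma\bigl(D^{r-1}_{u_0}\,e_{-1}D^{m-1}_{u_1}\cdots e_{-1}D^{m-1}_{u_n}\bigr),\\
T^r[u]&=q^{|u|}\,\sigma\bigl(T^{r-1}_{\geq u_0}\,e_{-1}T^{m-1}_{\geq u_1}\cdots e_{-1}T^{m-1}_{\geq u_n}\bigr),
\end{align*}
where only $n=0$ is allowed if $r<0$. The first is the sum of the words of $\cD^r$ whose runs have lengths $u_0,\dots,u_n$. The second is the sum of the words of $\cD^r$ with $n$ zeros, weighted by $\prod_i[y^{u_i}]\Delta H_{R_i-1}$. By Lemma~\ref{lem:H},
\begin{equation}\label{eq:split}
D^r_w=\sum_{n+|u|=w}D^r[u],\qquad T^r_w=\sum_{n+|u|=w}T^r[u].
\end{equation}

\begin{proposition}\label{prop:transfer}
For $0\leq r\leq m+1$ and all $u$, we have $\tL_r(D^r[u]\,E)=N_0\,L_r(T^r[u])$.
\end{proposition}

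\begin{proof}
Call \defn{frame} a list $\Theta$ of pairs $(r_0,w_0),\dots,(r_s,w_s)$ in $\ZZ\times\NN$, with $r_0\leq m+1$ and $r_i\leq m-1$ for $i\geq1$. Its \defn{size} is $s+\sum_iw_i$ and its \defn{height} is $\max_i(r_i+mw_i)$. We write $\Theta'\geq\Theta$ if $\Theta'$ is obtained from $\Theta$ by weakly increasing the $w_i$. Set
\[
D(\Theta)=D^{r_0}_{w_0}\;e_{r_1-m}D^{r_1}_{w_1}\cdots e_{r_s-m}D^{r_s}_{w_s},
\]
define $T(\Theta)$ in the same way from the $T^{r_i}_{w_i}$, and let
\[
\varepsilon(\Theta)=\tL_{r_0}(D(\Theta)E)-N_0\,L_{r_0}(T(\Theta)).
\]

\case{A recursion.} The letters $r_i-m$ are negative for $i\geq1$, so $E\,e_{r_i-m}=e_{r_i-m}\,\varphi_{r_i}(E)$. If $r_0\leq m$, we can then apply~\eqref{eq:conj} to each factor in turn, and we obtain
\begin{equation}\label{eq:through}
\varphi_{r_0}(E)\,D(\Theta)=\sum_{\Theta'\geq\Theta}D(\Theta')\,E.
\end{equation}

Let $\Theta$ be any frame. For each of its pairs $(r_i,w_i)$, choose one of the vectors $u$ of~\eqref{eq:split}. Call $\mathbf u$ this choice and $|\mathbf u|$ the sum of all the entries of the chosen vectors. Let $D(\Theta,\mathbf u)$ and $T(\Theta,\mathbf u)$ be the corresponding terms in the expansions of $D(\Theta)$ and $T(\Theta)$. Replacing each pair $(r_i,w_i)$ by $(r_i-1,u_0),(m-1,u_1),\dots,(m-1,u_n)$ gives a frame $\Theta^{\mathbf u}$ such that
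\[
D(\Theta,\mathbf u)=\sigma(D(\Theta^{\mathbf u})),\qquad
T(\Theta,\mathbf u)=q^{|\mathbf u|}\sum_{\Theta'\geq\Theta^{\mathbf u}}\sigma(T(\Theta')).
\]
Each word of $D(\Theta^{\mathbf u})$ has $|\mathbf u|$ nonnegative letters, and $r_0-1\leq m$. We apply~\eqref{eq:cyclic}, and then~\eqref{eq:through} for $\Theta^{\mathbf u}$, to get
\begin{equation}\label{eq:rec}
\tL_{r_0}(D(\Theta,\mathbf u)E)-N_0\,L_{r_0}(T(\Theta,\mathbf u))=q^{|\mathbf u|}\sum_{\Theta'\geq\Theta^{\mathbf u}}\varepsilon(\Theta').
\end{equation}
The sum of the left side over all $\mathbf u$ is $\varepsilon(\Theta)$.

\case{Vanishing of $\varepsilon$.} We fix $K$ and prove that $z^K$ divides every $\varepsilon(\Theta)$. The degree of $H_a$ in $y$ is at most the length of $a$, so this holds when the size of $\Theta$ is at least $K$. We proceed by descending induction on the size and, for a given size, by induction on the height.

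Suppose that the height is negative, so that all $r_i$ are negative. If some $w_i$ is positive, then $D(\Theta)=T(\Theta)=0$. Otherwise both are equal to the same word $W$, whose letters are smaller than $-m$. Then $\tL_{r_0}(WE)=L_{r_0}(W)N_0$ and $\varepsilon(\Theta)=0$.

In general, $\Theta^{\mathbf u}$ has the same size as $\Theta$ and a smaller height. Indeed $r_i-1+mu_0<r_i+mw_i$. A pair $(m-1,u_j)$ with $j\geq1$ only occurs if $r_i\geq0$ and $u_j<w_i$, and then $m-1+mu_j<r_i+mw_i$. All the other frames $\Theta'\geq\Theta^{\mathbf u}$ have a larger size. Summing~\eqref{eq:rec} over $\mathbf u$ completes the induction.

Hence $\varepsilon=0$, and the left side of~\eqref{eq:rec} vanishes for every $\mathbf u$. For a frame with a single pair, this is the proposition.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We treat the three types in turn.

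\case{Type I.} We sum Proposition~\ref{prop:transfer} over all $u$. By Proposition~\ref{prop:conj} and~\eqref{eq:LN}, for $0\leq c\leq m+1$,
\begin{equation}\label{eq:typeI}
N_0\sum_{a\in\cD^c}H_a(1)L_c(e_a)=\tL_c(D^cE)=\tL_c(\varphi_c(E))=N_{c+1}.
\end{equation}
By Lemma~\ref{lem:sim}, the coefficient of $z^k$ in the sum is $P_\lambda$.

\case{Type II.} We have $H_{0a}=yH_a$, and $\Delta(yH)=H(1)+qy\,\Delta H$ for every polynomial $H$. If $a$ has runs $R_0,\dots,R_n$, Lemma~\ref{lem:H} therefore gives $H_{1a}(1)=qH_a(1)+H'_a$, where
\[
H'_a=H_{R_0-1}(1)\prod_{i\geq1}(\Delta H_{R_i-1})(1).
\]
By Lemma~\ref{lem:sim}, $P_\lambda$ is the coefficient of $z^{k-1}$ in $\Sigma_1+\Sigma_2+\Sigma_3$, with
\[
\Sigma_1=q\sum_{a\in\cD^m}H_a(1)L_m(e_a),\quad
\Sigma_2=\sum_{a\in\cD^m}H'_a\,L_m(e_a),\quad
\Sigma_3=\sum_{a\in\cD^{m-1}}t^{1+o(a)}H_a(1)L_{m-1}(e_a).
\]
By~\eqref{eq:typeI}, $N_0\Sigma_1=qN_{m+1}$. As $H(1)=[y^0]\Delta H$, summing Proposition~\ref{prop:transfer} for $r=m$ over the vectors with $u_0=0$ gives
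\[
N_0\Sigma_2=\tL_m(D^0E)=\tL_m(\varphi_0(E))=N_*.
\]
Summing it for $r=m-1$ with the weights $t^{1+n}$ gives $N_0\Sigma_3=\tL_{m-1}(t\,\varphi_0(D^{m-1})E)$. By Lemma~\ref{lem:E}(c), we have $E=\varphi_0(E)(1-e_0)$, and so
\[
t\,\varphi_0(D^{m-1})\,E=t\,\varphi_0\varphi_{m-1}(E)\,(1-e_0)=(t-1)\,\varphi_0\varphi_{m-1}(E)+\varphi_{m-1}(E).
\]
The last equality is checked as in~\eqref{eq:coeffs}: both sides give $(t-1+v_0)/(v_0v_{[0,m-1]})$. By~\eqref{eq:LN}, we get $N_0\Sigma_3=(t-1)N_*+N_m$. The three contributions add up to $N_m+qN_{m+1}+tN_*$.

\case{Type III.} Write $[j]=1+q+\dots+q^{j-1}$. Lemmas~\ref{lem:cell} and~\ref{lem:H} give the following values.
\[
\begin{array}{c|c|c|c|c}
\mu&(2,1^{h-1}),\ 1\leq h\leq k&(1^h),\ 2\leq h\leq k&(1)&\emptyset\\ \hline
\ssim_\theta(\mu)&h+1&h-1&1&0\\
H_a(1)&[k-h+1]&(1+q)[k-h+1]&[k+1]&[k+2]+q[k-1]
\end{array}
\]
Hence
\[
P_\lambda=\sum_{j=0}^{k+1}t^j[k+2-j]+\Bigl(q[k-1]+(1+q)\sum_{j=1}^{k-1}t^j[k-j]\Bigr).
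\]
The first sum is $s_{k+1}(q,t,1)$. The bracket is $\sum_{i=1}^{k-1}(s_i+s_{i,1})(q,t)=s_{k-1,1}(q,t,1)$.
\end{proof}

\section{Symmetry and Schur positivity}
\label{sec:schur}

Let $\cP_n=\CC[x_1,y_1,\dots,x_n,y_n]$. In Hilbert series, $t$ records the degree in the $x_i$ and $q$ the degree in the $y_i$. The group $GL_2$ acts simultaneously on all pairs $(x_i,y_i)$, and the Hilbert series of a $GL_2$-stable subquotient is its character. We write $\mm=(x,y)\subset\CC[x,y]$ and $\mm_i=(x_i,y_i)\subset\cP_n$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition of type I, II or III, for instance any triangular partition whose top-down tableau is sim-sym. Then $P_\lambda(q,t)$ is symmetric and Schur positive.

In type I, $P_\lambda$ is the character of the $GL_2$-module $\cP_k/(\mm_1^{c+1}+U_1+\dots+U_{k-1})$. Here $U_i$ is the space of polynomials of $(x_i-x_{i+1},y_i-y_{i+1})^{m+1}$ which are multiplied by $(-1)^{m+1}$ when $(x_i,y_i)$ and $(x_{i+1},y_{i+1})$ are exchanged.
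\end{theorem}

Taking $c=m$ gives the following consequence.

\begin{corollary}
For all $m,n\geq1$, the polynomial $\sum_{\tau\preceq\mu}q^{\dist(\tau,\mu)}t^{\dinv(\mu)}$, summed over the intervals of the $m$-Tamari lattice of size $n$, is symmetric and Schur positive.
\end{corollary}

We first interpret the series $N_\eta$, which is enough for the symmetry, and then their quotients.

\subsection{Polynomials vanishing on the diagonals}

We say that $f\in\cP_n$ is \defn{admissible} if exchanging any two pairs $(x_i,y_i)$ and $(x_j,y_j)$ multiplies it by $(-1)^{m+1}$.

\begin{definition}
For a monomial ideal $I\subseteq\CC[x,y]$, let $F_n(I)$ be the space of admissible polynomials which lie in $(x_i-x_j,y_i-y_j)^{m+1}$ for all $i<j$, and in $I(x_i,y_i)\cP_n$ for all $i$.

For a sequence $\eta$, let $G_n(\eta)$ be the space of admissible polynomials such that, for all $b\in\NN^n$, the coefficient of $y^b=y_1^{b_1}\cdots y_n^{b_n}$ is divisible by
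\[
\Pi_b=\prod_ix_i^{\eta_{b_i}}\prod_{i<j}(x_i-x_j)^{(m+1-|b_i-b_j|)_+}.
\]
For $n=0$, both spaces are $\CC$.
\end{definition}

The space $G_n(\eta)$ is a direct sum over the orbits of the symmetric group on $\NN^n$. An element of the summand of $b$ is determined by its coefficient of $y^b$. This coefficient can be any product $\Pi_b\,g(x)$ with $g$ invariant under the stabilizer of $b$. If $b$ has $n_j$ entries equal to $j$, then $\Pi_b$ has degree $Q(\mathbf n)+\sum_j\eta_jn_j$. Therefore
\begin{equation}\label{eq:hilbG}
\sum_{n\geq0}(-z)^n\Hilb G_n(\eta)=N_\eta.
\end{equation}

We only use the ideals $I=\mm^c$ with $c\geq0$ and, for $m\geq1$, the ideal $I_*=\mm^{m-1}(x^2,y)$. Let $\eta(I)_j$ be the least $u$ such that $x^uy^j\in I$. Then $\eta(\mm^c)$ and $\eta(I_*)$ are the sequences which define $N_c$ and $N_*$.

For $0\leq s\leq m$, set $\nu_s(j)=\lfloor(j+s)/(m+1)\rfloor$. We have $\sum_s\nu_s(j)=j$, and $\nu_s(i)=\nu_s(j)$ holds for exactly $(m+1-|i-j|)_+$ values of $s$. We factor $I=I_0\cdots I_m$ as follows. For $I=\mm^c$, take $I_s=\mm^{\nu_s(c)}$. For $I=I_*$, take $I_0=(1)$, $I_m=(x^2,y)$ and $I_s=\mm$ otherwise. In both cases
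\begin{equation}\label{eq:eta}
\sum_{s=0}^m\eta(I_s)_{\nu_s(j)}=\eta(I)_j.
\end{equation}
A \defn{determinantal product} is a polynomial $f_0\cdots f_m$, where each $f_s$ is a determinant $\det(\phi_l(x_i,y_i))_{i,l\leq n}$ of distinct monomials $\phi_1,\dots,\phi_n\in I_s$. It belongs to $F_n(I)$.

Give the weight $\|b\|^2=\sum_ib_i^2$ to the monomial $x^ay^b$. For a subspace $U\subseteq\cP_n$, let $\ini U$ be the span of the components of highest weight of the elements of $U$. If $U$ is bigraded, then $U$ and $\ini U$ have the same Hilbert series. The next lemma is a variant of the descriptions of trailing terms due to Cavey~\cite{Cav} and to Cavey, Gorsky, Oblomkov and Turner~\cite{CGOT}.

\begin{lemma}\label{lem:initial}
For $I=\mm^c$ or $I=I_*$, we have $\ini F_n(I)=G_n(\eta(I))$, and $F_n(I)$ is spanned by the determinantal products.
\end{lemma}

\begin{proof}
Let $U\subseteq F_n(I)$ be the span of the determinantal products. It is enough to prove that $\ini F_n(I)\subseteq G_n(\eta(I))\subseteq\ini U$.

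\case{First inclusion.} Let $f=\sum_bf_b(x)y^b\in F_n(I)$ and let $b$ have maximal weight among the exponents with $f_b\neq0$. Clearly $x_i^{\eta(I)_{b_i}}$ divides $f_b$. Take $i\neq j$ with $b_i\geq b_j$ and put $\mathfrak p=(x_i-x_j,y_i-y_j)$. Keep the terms of $f$ of degree $b_l$ in each $y_l$ with $l\neq i,j$, and of total degree $b_i+b_j$ in $y_i,y_j$. Their sum lies in $\mathfrak p^{m+1}$, as $\mathfrak p$ is homogeneous for these degrees. By maximality of the weight, the exponents of $y_i$ and $y_j$ in these terms lie between $b_j$ and $b_i$. The sum is thus a monomial in $y$ times a polynomial $g$ which is homogeneous of degree $b_i-b_j$ in $y_i,y_j$. Since $\mathfrak p^{m+1}$ is $\mathfrak p$-primary, it contains $g$. Hence $(x_i-x_j)^{(m+1-b_i+b_j)_+}$ divides $g$, and it divides $f_b$.

\case{Second inclusion.} Fix a weakly increasing $b$. Consider the determinantal products in which the monomials of $f_s$ have $y$-exponents $\nu_s(b)=(\nu_s(b_1),\dots,\nu_s(b_n))$. Every $y$-exponent of such a product is $v=\sum_sv_s$, where $v_s$ is a permutation of $\nu_s(b)$. If $v^\uparrow$ is the weakly increasing rearrangement of $v$, then
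\[
\|v\|^2=\sum_s\langle v,v_s\rangle\leq\sum_s\langle v^\uparrow,\nu_s(b)\rangle=\langle v^\uparrow,b\rangle\leq\|v\|\,\|b\|.
\]
So $\|v\|\leq\|b\|$, with equality only if $v^\uparrow=b$. If $v=b$, then $\langle b,v_s\rangle=\langle b,\nu_s(b)\rangle$ for all $s$. This forces $v_s=\nu_s(b)$, because $\nu_s$ is weakly increasing. The coefficient of $y^b$ in the product is therefore $\prod_s[y^{\nu_s(b)}]f_s$.

Now $[y^{\nu_s(b)}]f_s$ is a product of alternants in $x$, one for each level set of $\nu_s(b)$. When the $x$-exponents vary, these coefficients span
\[
\prod_ix_i^{\eta(I_s)_{\nu_s(b_i)}}\prod_{\substack{i<j\\ \nu_s(b_i)=\nu_s(b_j)}}(x_i-x_j)\cdot\Lambda_s,
\]
where $\Lambda_s$ is the algebra of polynomials which are symmetric on each of these level sets. By~\eqref{eq:eta}, the products over $s$ span $\Pi_b\Lambda$, where $\Lambda$ is the algebra generated by $\Lambda_0,\dots,\Lambda_m$. For each $j\geq1$, some $\nu_s$ increases between $j-1$ and $j$. So $\Lambda$ contains the power sums of each set $\{x_i:b_i\geq j\}$ and, by difference, those of each set $\{x_i:b_i=j\}$. It is thus the whole algebra of invariants of the stabilizer of $b$, and $\ini U$ contains the summand of $b$ in $G_n(\eta(I))$.
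\end{proof}

\subsection{A complex for the quotient}

Let $B_n$ stand either for $F_n((1))$ or for $G_n(0)$. Consider a family of bigraded spaces $M_n\subseteq W\otimes\cP_n$, where $W$ is a fixed finite dimensional bigraded space, such that $M_n\subseteq M_i\otimes B_{n-i}$ for all $0\leq i\leq n$. Examples with $W=\CC$ are $F(I)$ for the first choice of $B$, and $G(\eta)$ for the second. For $J=\{j_1<\dots<j_p\}\subseteq\{0,\dots,n-1\}$, set
\[
M_J=M_{j_1}\otimes B_{j_2-j_1}\otimes\dots\otimes B_{n-j_p}\subseteq W\otimes\cP_n,\qquad M_\emptyset=M_n.
\]
The \defn{cobar complex} $K_n(M)$ has $\bigoplus_{|J|=p}M_J$ in degree $p$. Its differential is the sum of the inclusions $M_J\subseteq M_{J\cup\{j\}}$ for $j\notin J$, with signs $(-1)^{|\{i\in J\,:\,i>j\}|}$. It is finite dimensional in each bidegree.

We say that $M$ is \defn{Koszul} if $H^p(K_n(M))=0$ for all $p<n$. In this case, taking Euler characteristics and summing a geometric series gives
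\begin{equation}\label{eq:euler}
\sum_{n\geq0}z^n\Hilb H^n(K_n(M))=\frac{\sum_n(-z)^n\Hilb M_n}{\sum_n(-z)^n\Hilb B_n}.
\end{equation}

The family $G(0)$ is dual to an algebra of the kind attached to symmetric quivers in~\cite{DFR}, and such algebras are shown to be Koszul in~\cite{DFKR}. We need a statement for all $G(\eta)$, which we prove by the method of Koszul filtrations~\cite{CTV}.

\begin{proposition}\label{prop:koszul}
The families $G(\eta)$, $F(\mm^c)$ and $F(I_*)$ are Koszul.
\end{proposition}

\begin{proof}
For $i\geq0$, let $\one_i$ be the unit sequence at $i$, and let $\gamma^i$ be the sequence $\gamma^i_j=(m+1-|i-j|)_+$. Let $\rho:\cP_n\to\cP_{n-1}$ extract the coefficient of $x_1^{\eta_i}y_1^i$ and renumber the other variables. We claim that for $n\geq1$ the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow G_n(\eta+\one_i)\longrightarrow G_n(\eta)\overset{\rho}{\longrightarrow}G_{n-1}(\eta+\gamma^i)\longrightarrow0
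\end{equation}
is exact. If $b$ has no entry $i$, its summand is the same in the first two spaces and is killed by $\rho$. Any other orbit contains some $b=(i,b')$, and $\rho$ sends its summand to that of $b'$ by $g\mapsto\pm g|_{x_1=0}$. This map is onto the invariants of the stabilizer of $b'$. By symmetry, its kernel consists of the invariants divisible by $\prod_{b_j=i}x_j$. This proves the claim.

We show that $H^p(K_n(G(\eta)))=0$ for $p<n$ by induction on $n$, and then on $\sum_j\eta_j$. There is nothing to prove for $n=0$. If $n\geq1$ and $\eta=0$, then $M_J=M_{J\cup\{0\}}$ for all $J$. The complex is then the cone of an isomorphism, so it is exact. For the induction step, \eqref{eq:ses} gives an exact sequence of complexes
\[
0\longrightarrow K_n(G(\eta+\one_i))\longrightarrow K_n(G(\eta))\longrightarrow K_{n-1}(G(\eta+\gamma^i))\longrightarrow0.
\]
Indeed, the terms with $0\in J$ agree in the first two complexes and are sent to zero, while $\rho$ sends the term of any other $J$ onto the term of $J-1$. The space $H^p(K_n(G(\eta+\one_i)))$ thus sits between $H^{p-1}(K_{n-1}(G(\eta+\gamma^i)))$ and $H^p(K_n(G(\eta)))$ in an exact sequence. Both vanish for $p<n$.

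Finally, filter $K_n(F(I))$ by the weight. The weight is additive on tensor products, so the associated graded complex is $K_n(G(\eta(I)))$ by Lemma~\ref{lem:initial}. The filtration is finite in each bidegree, and the vanishing carries over to $K_n(F(I))$.
\end{proof}

\subsection{Proof of the positivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:class}, it is enough to treat the three types. Type III is given by Theorem~\ref{thm:formula}.

\case{Type I.} For $c\geq0$, the complex $K_n(F(\mm^c))$ is a complex of polynomial representations of $GL_2$. By~\eqref{eq:hilbG}, Lemma~\ref{lem:initial}, \eqref{eq:euler} and Proposition~\ref{prop:koszul}, its top cohomology has character $[z^n]\,N_c/N_0$. This coefficient is therefore symmetric and Schur positive, and we conclude by Theorem~\ref{thm:formula}. The term of degree $k$ of $K_k(F(\mm^{c+1}))$ is $\cP_k$. The summands of degree $k-1$ are $\mm_1^{c+1}$ and $U_1,\dots,U_{k-1}$, which gives the announced quotient.

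\case{Type II.} By Theorem~\ref{thm:formula} and the previous case, it remains to treat $(qN_{m+1}+tN_*)/N_0$. Let $W$ have a basis $X,Y$ which is graded like $x,y$ and transforms like $x,y$ under $GL_2$. Define
\[
M_n=\bigl\{Xf+Yg\;:\;f,g\in F_n(\mm^m),\ \ x_if+y_ig\in\mm_i^{m+2}\text{ for all }i\leq n\bigr\}.
\]
These spaces are $GL_2$-stable and satisfy $M_n\subseteq M_i\otimes F_{n-i}((1))$. We claim that dropping the term $Yg$ gives an exact sequence
\begin{equation}\label{eq:sesM}
0\longrightarrow Y\,F_n(\mm^{m+1})\longrightarrow M_n\longrightarrow X\,F_n(I_*)\longrightarrow0.
\end{equation}
Reducing the condition modulo $y_i$ shows that $f\in(x_i^{m+1},y_i)$. As $I_*=\mm^m\cap(x^{m+1},y)$, we get $f\in F_n(I_*)$. If $f=0$, the condition says that $g\in F_n(\mm^{m+1})$.

For the surjectivity, Lemma~\ref{lem:initial} allows us to take a determinantal product $f=f_0\cdots f_m$. We have $f_0\cdots f_{m-1}\in\mm_i^{m-1}$ for all $i$, and each monomial used in $f_m$ is either $y$ or an element of $\mm^2$. If $y$ is not used, then $Xf\in M_n$. Otherwise, replace the column $(y_j)_j$ of $f_m$ by $(Xy_j-Yx_j)_j$. The product becomes $Xf+Yg$ with $g\in F_n(\mm^m)$. After the substitution $(X,Y)=(x_i,y_i)$, the new column has its entries in $\mm_i$ and vanishes in row $i$, while the other entries of row $i$ lie in $\mm_i^2$. The determinant then lies in $\mm_i^3$, so $Xf+Yg\in M_n$. This proves the claim.

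The sequences~\eqref{eq:sesM} give an exact sequence of cobar complexes, so $M$ is Koszul by Proposition~\ref{prop:koszul}. They also give $\sum_n(-z)^n\Hilb M_n=qN_{m+1}+tN_*$. By~\eqref{eq:euler}, $[z^n]\,(qN_{m+1}+tN_*)/N_0$ is the character of the polynomial $GL_2$-module $H^n(K_n(M))$.
\end{proof}

\begin{remark}
By~\eqref{eq:hilbG} and~\eqref{eq:ses}, the quotients $R_\eta=N_\eta/N_0$ satisfy $R_0=1$ and
\[
R_{\eta+\one_i}=R_\eta+zq^it^{\eta_i}R_{\eta+\gamma^i}.
\]
This computes $P_\lambda$ without subtraction. For $\lambda=(4,2,1)$, we have $m=2$, and the sequences of $N_2$, $N_3$ and $N_*$ are $(2,1)$, $(3,2,1)$ and $(3,1)$. At $q=t=1$, the coefficients of $z^2$ in the three quotients are $23$, $58$ and $32$. Their sum $113$ is the value at $(1,1,1)$ of the function $s_7+s_{5,1}+s_{4,1}+s_{3,2}+s_{2,1,1}$ found in~\cite{LMP}.
\end{remark}

\section{Conclusion}

Theorem~\ref{thm:main} establishes, for all the partitions of~\cite[Conjecture~3]{LMP}, the symmetry and the Schur positivity in $(q,t)$ that were known for two rows and for sizes up to $21$. In the Tamari and $m$-Tamari cases, it realizes the interval polynomial of~\cite{BPR} as the character of an explicit $GL_2$-module.

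Two questions remain. The first is the lift to three variables. It holds for two rows by~\cite{LMP} and in type III by Theorem~\ref{thm:formula}. To complete the conjecture, one would have to show that the $GL_2$-modules of types I and II are restrictions of polynomial representations of $GL_3$. The second is to find an involution on intervals which exchanges the distance and the sim, since our proof is not bijective.

\begin{thebibliography}{BHMPS}

\bibitem[BFP]{BFP} M.~Bousquet-M\'elou, \'E.~Fusy and L.-F.~Pr\'eville-Ratelle, \emph{The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. 18(2) (2011), Paper 31.

\bibitem[BHMPS]{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H.~Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi 11 (2023).

\bibitem[BM]{BM} F.~Bergeron and M.~Mazin, \emph{Combinatorics of triangular partitions}, arXiv:2203.15942.

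\bibitem[BPR]{BPR} F.~Bergeron and L.-F.~Pr\'eville-Ratelle, \emph{Higher trivariate diagonal harmonics via generalized Tamari posets}, J. Comb. 3 (2012), 317--341.

\bibitem[Cav]{Cav} I.~Cavey, \emph{Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces}, arXiv:2203.02843.

\bibitem[CDG+]{CDG} H.~Chau, S.~Daugherty, S.~Grate, M.~Haiman, J.~C.~Mart\'inez Mori and A.~Pun, \emph{The stable Tamari lattice}, arXiv:2610.39257.

\bibitem[CGOT]{CGOT} I.~Cavey, E.~Gorsky, A.~Oblomkov and J.~P.~Turner, \emph{Newton--Okounkov bodies for nested Hilbert schemes}, arXiv:2510.07420.

\bibitem[CM]{CM} E.~Carlsson and A.~Mellit, \emph{A combinatorial formula for the nabla operator}, arXiv:2012.07773.

\bibitem[CP]{CP} G.~Ch\^atel and V.~Pons, \emph{Counting smaller elements in the Tamari and $m$-Tamari lattices}, J. Combin. Theory Ser. A 134 (2015).

\bibitem[CTV]{CTV} A.~Conca, N.~V.~Trung and G.~Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. 89 (2001).

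\bibitem[DFKR]{DFKR} V.~Dotsenko, E.~Feigin, P.~Kucharski and M.~Reineke, \emph{Categorification of quiver diagonalization and Koszul algebras}, arXiv:2402.12768.

\bibitem[DFR]{DFR} V.~Dotsenko, E.~Feigin and M.~Reineke, \emph{Koszul algebras and Donaldson--Thomas invariants}, arXiv:2111.07588.

\bibitem[ER]{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).

\bibitem[GM]{GM} A.~Garsia and A.~Mellit, \emph{Five-term relation and Macdonald polynomials}, J. Combin. Theory Ser. A 163 (2019).

\bibitem[HMZ]{HMZ} J.~Haglund, J.~Morse and M.~Zabrocki, \emph{A compositional shuffle conjecture specifying touch points of the Dyck path}, Canad. J. Math. 64 (2012).

\bibitem[LMP]{LMP} L.~Le Mogne and V.~Pons, \emph{Deficit and $(q,t)$-symmetry in triangular partitions}, arXiv:2604.00245.

\bibitem[Mat]{Mat} K.~Mathew, \emph{The reversal symmetry of height in the stable Tamari lattice}, arXiv:2611.37811.

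\bibitem[PRV]{PRV} L.-F.~Pr\'eville-Ratelle and X.~Viennot, \emph{The enumeration of generalized Tamari intervals}, Trans. Amer. Math. Soc. 369 (2017), 5219--5239.

\end{thebibliography}

\end{document}
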